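\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Fl}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\restr}{\,\llcorner\,}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}
\newcommand{\fx}[2]{\langle #1,#2\rangle}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

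\title{Variational approximation of the Plateau problem and of concave energies for $k$-dimensional currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Ambrosio--Tortorelli type energies introduced by Chambolle, Ferrari and Merlet for $k$-currents in $\R^n$. Their results require a gradient exponent $p>n-k$, and give compactness only when a parameter $a$, which penalizes the mass, is positive. We prove $\Gamma$-convergence and convergence of minimizers for all $p\ge1$ and $a\ge0$ for which the limit is not zero. When $a=0$ the energy does not bound the mass. We show that minimizers nevertheless converge to solutions of Reifenberg's Plateau problem with real coefficients, in every dimension and codimension. The same method gives a phase-field approximation of the $h$-mass for every nondecreasing concave cost $h$ with infinite slope at the origin.
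\end{abstract}

\section{Introduction}

Fix integers $1\le k<n$, put $d=n-k$, and fix a bounded convex domain $\Om$ of $\R^n$. The $h$-mass of a rectifiable $k$-current $\s=(m,\xi,\Sigma)$, with multiplicity $m$, orientation $\xi$ and carrier $\Sigma$, is
\[
\M_h(\s)=\int_\Sigma h(m)\,d\Hs^k .
\]
Here $h$ is a \emph{cost}, that is, an even function $\R\to\R_+$ with $h(0)=0$ such that on $(0,\infty)$
\begin{equation}\label{cost}
h\text{ is nondecreasing},\qquad h(m)/m\text{ is nonincreasing},\qquad \lim_{m\downarrow0}h(m)/m=+\infty .
\end{equation}
The costs $|m|^\alpha$, $0<\alpha<1$, are those of branched transport. The cost $\mathbf 1_{m\ne0}$ gives the size, which is the energy of the Steiner and Plateau problems. We minimize $\M_h$ under the constraint $\de\s=\de\s_0$, where $\s_0$ is a real Lipschitz $k$-chain with compact support in $\Om$. We assume that $\de\s_0$ is either polyhedral or, when $k\geq2$, a finite real combination of smooth closed oriented submanifolds.

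Let $\rho\in C_c^\infty(B_1)$ be a nonnegative mollifier, $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$, and let $1\le p<\infty$. The diffuse unknowns are $\s\in L^1(\Om,\Lambda_k\R^n)$ and $u\in1+W^{1,p}_0(\Om)$, extended by $0$ and $1$ outside $\Om$, with
\begin{equation}\label{constraint}
\de\s=(\de\s_0)*\rho_\eps\qquad\text{in }\R^n .
\end{equation}
Our main object is the functional of Chambolle, Ferrari and Merlet~\cite{CFM},
\begin{equation}\label{A}\tag{A}
\F_\eps(\s,u)=\int_\Om\Big[\eps^{p-d}|\nabla u|^p+\frac{(1-u)^2}{\eps^d}+\frac{u|\s|^2}{\eps}\Big]dx,\qquad \eta\le u\le1,
\end{equation}
where $\eta=\eta(\eps)\ge0$ and $\eta/\eps^{d+1}\to a\in[0,\infty)$. It is set to $+\infty$ when a constraint fails.

In~\cite{CFM}, which extends the planar result~\cite{CFM0}, $\Gamma$-convergence for the weak-$*$ topology is proved for $p>d$ and polyhedral boundaries. Compactness is obtained for $a>0$, where the limit is comparable to size plus mass. The Plateau energy appears in a second limit $a\downarrow0$. At $a=0$ the energy does not control the mass, so that weak-$*$ $\Gamma$-convergence does not identify the limit of the minima. Moreover, the condition $p>d$ excludes the Dirichlet energy in every codimension $d\ge2$. We remove both restrictions.

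To describe the limit, let $\omega_d$ be the volume of the unit ball of $\R^d$ and set
\begin{gather}
c(r)=\inf\Big\{\int_{\R^d}|\nabla v|^p+v^2\;:\;v\in C_c^\infty(\R^d,[0,1]),\ v=1\text{ on }B_r\Big\},\qquad \kappa=\inf_{r>0}c(r),\notag\\
h(m)=\inf_{r>0}\Big\{c(r)+\frac{a\,m^2}{\omega_dr^d}\Big\}\quad(m\ne0),\qquad h(0)=0.\label{hA}
\end{gather}
This is the cost of~\cite{CFM}, with the factor $(d-1)\omega_d$ written there replaced by the area $d\omega_d$ of the unit sphere. We have $\kappa>0$ exactly when $p>d$ or $p=d=1$. In model~\eqref{A} we assume that $a>0$ or $\kappa>0$; otherwise $h\equiv0$.

A second model reaches a prescribed cost. Let $h$ be a cost that is concave on $\R_+$, let $p>d$ and $\gamma=2+d(p-2)/p$, and put $w(s)=\sup_{m>0}(h(m)-\kappa s^\gamma)_+/m\in[0,\infty]$. Under the constraint~\eqref{constraint} we define
\begin{equation}\label{B}\tag{B}
\F_\eps(\s,u)=\int_\Om\Big[\eps^{p-d}|\nabla u|^p+\frac{(1-u)^2}{\eps^d}+\min\{w(1-u),\eps^{-1}\}\,|\s|\Big]dx,\qquad u\le1.
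\end{equation}
The idea of a weight in front of a term linear in $|\s|$ comes from~\cite{ABS}, and was used for planar networks in~\cite{Ferrari}.

Without a mass bound, limits need not be currents. We denote by $X$ the set of flat $k$-chains $T$ of finite mass with coefficients in the normed group $(\R,h)$, supported in $\ov\Om$ and with $\de T=\de\s_0$. They are rectifiable, $T=(m,\xi,\Sigma)$, and their mass is $\M_h(T)$, but $m$ need not be integrable. We write $\|T\|=h(m)\Hs^k\restr\Sigma$. We denote by $X_c$ the set of rectifiable currents of finite mass and finite $h$-mass satisfying the same support and boundary conditions. We say that $\s_j\to T$ \emph{in flux} if, for each $d$-cube $D$ of a fixed countable family, the flux of $\s_j$ through $D+z$ converges to that of $T$, in measure with respect to $z$ (see Subsection~\ref{ss:flux}).

The next four theorems hold for both models. In them $\eps_j\downarrow0$, and $\mu_j$ is the measure whose density is the integrand of $\F_{\eps_j}(\s_j,u_j)$. We begin with compactness.

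\begin{theorem}\label{th:comp}
Assume that $\F_{\eps_j}(\s_j,u_j)\le F_0<\infty$. Then $u_j\to1$ in $L^2$ and, up to a subsequence, $\mu_j\ws\mu$ and there is $T\in X$ with $\|T\|\le\mu$. If $h$ is unbounded, or if $\mu(\R^n)\le\inf_X\M_h$, then moreover $\s_j\to T$ in flux along a further subsequence.
\end{theorem}

Next come the $\Gamma$-liminf and $\Gamma$-limsup inequalities, for both topologies.

\begin{theorem}\label{th:inf}
Assume that $F_0=\liminf\F_{\eps_j}(\s_j,u_j)<\infty$. If $\s_j\to T\in X$ in flux, then $\M_h(T)\le F_0$. If $\s_j\ws\s$ as measures, then $\s\in X_c$ and $\M_h(\s)\le F_0$.
\end{theorem}

\begin{theorem}\label{th:sup}
For $T\in X$ there are $(\s_j,u_j)$ with $\s_j\to T$ in flux and $\limsup\F_{\eps_j}(\s_j,u_j)\le\M_h(T)$. For $T\in X_c$ the same holds with $\s_j\ws T$.
\end{theorem}

We call $(\s_j,u_j)$ \emph{almost minimizing} if $\F_{\eps_j}(\s_j,u_j)-\inf\F_{\eps_j}\to0$.

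\begin{theorem}\label{th:min}
We have $\lim_{\eps\downarrow0}\inf\F_\eps=\min_X\M_h=\inf_{X_c}\M_h$. Every almost minimizing sequence has a subsequence along which $\s_j\to T$ in flux and $\mu_j\ws\|T\|$, where $T$ minimizes $\M_h$ in $X$.
\end{theorem}

A compact set $K\supset\supp\de\s_0$ \emph{spans} $\de\s_0$ if each neighbourhood of $K$ contains a real Lipschitz chain with boundary $\de\s_0$. By continuity of \v Cech homology, this is Reifenberg's condition~\cite{Reif} with real coefficients. For $\de\s_0=\sum_i(\delta_{x_i}-\delta_{x_0})$ it says that $K$ connects the points $x_i$, as in the Steiner problem.

\begin{theorem}\label{th:plateau}
Consider model~\eqref{A} with $a=0$ (for instance $\eta\equiv0$) and $\kappa>0$. Then
\[
\lim_{\eps\downarrow0}\,\inf\F_\eps=\kappa\,\min\{\Hs^k(K):K\text{ spans }\de\s_0\}.
\]
For the subsequence and the chain $T$ of Theorem~\ref{th:min}, the set $K=\supp T$ attains this minimum, and
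\[
\Big[\eps_j^{p-d}|\nabla u_j|^p+\eps_j^{-d}(1-u_j)^2\Big]dx\ \ws\ \kappa\,\Hs^k\restr K .
\]
\end{theorem}

The existence of a Reifenberg minimizer is known~\cite{Fang}, and so is the equality of its measure with the infimum of the size~\cite{FFL}. What is new is the convergence of the phase-field problems to it. Other diffuse approximations of soap films, with different spanning conditions, treat hypersurfaces~\cite{MNR} or surfaces in $\R^3$~\cite{BBLM}. For branched transport, power costs are approximated in~\cite{OS,Monteil}, and piecewise affine or concave costs are treated in the plane in~\cite{FRW,Wirth,Ferrari}. The case of point masses is studied in~\cite{MP}.

The main difficulty is that for bounded $h$ the balls of $(\R,h)$ are not compact, so the compactness theorem for flat chains does not apply. We apply a linear generalized limit to the fluxes of $\s_j$ and show that the result is the family of fluxes of a chain. For almost minimizers this chain cannot depend on the generalized limit chosen, and this forces true convergence. Describing a chain by its intersections with almost all planes is the idea behind the scans of De Pauw and Hardt~\cite{DH1}, and we rely on White's theorems~\cite{W1,W2}. Related devices are the ultralimits of~\cite{Wenger} and the compactness modulo piecewise constant functions of~\cite{Fried}.

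\medskip\noindent
\textbf{Structure of the paper:} Section~\ref{s:prel} collects facts about chains and fluxes, and states the properties of the reduced problem, whose proofs are in Appendix~\ref{s:app}. Section~\ref{s:lim} constructs limits without a mass bound. The five theorems are proved in Section~\ref{s:proofs}. Section~\ref{s:disc} discusses their sharpness and what is left open.

\section{Preliminaries and notation}\label{s:prel}

By~\eqref{cost}, a cost is subadditive, continuous on $(0,\infty)$, and satisfies $h\ge h(1)g_0$, where $g_0(m)=\min\{1,|m|\}$. It is the increasing limit of the functions
\[
g_\ell(m)=\min\{h(m),\ell|m|,\ell\},\qquad \ell=1,2,\dots
\]
These are continuous, subadditive, nondecreasing on $\R_+$, and comparable to $g_0$. We write $\M$ for the usual mass and $|E|$ for Lebesgue measure.

\subsection{Flat chains}

The group $(\R,h)$ is complete. Flat chains with coefficients in it~\cite{Fleming} form the completion of the polyhedral chains for the norm
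\[
\Fl_h(P)=\inf\{\M_h(R)+\M_h(A):P=R+\de A,\ R\text{ and }A\text{ polyhedral}\},
\]
and their mass is defined by relaxation. We use the standard operations of restriction, slicing, Lipschitz push-forward and cones~\cite{Fleming,DH2}. A real Lipschitz chain, that is, a finite real combination of Lipschitz images of simplices, is both a current and a flat chain.

\begin{theorem}[White~\cite{W2}]\label{th:white}
If a complete normed abelian group contains no nonconstant continuous path of finite length, then every flat chain of finite mass with coefficients in this group is rectifiable.
\end{theorem}

This applies to $(\R,h)$ because $h(m)/m\to\infty$. Rectifiable chains are limits in mass of Lipschitz chains. They are described by triplets $(m,\xi,\Sigma)$ and have mass $\int h(m)\,d\Hs^k$; see~\cite{W1,DH2}. When $h(0+)>0$ the group is discrete, so $m$ takes countably many values outside a null set.

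\subsection{Fluxes}\label{ss:flux}

A \emph{cell} is an oriented compact convex polytope $D$ of dimension $d$, with unit orienting vector $\vec D$. For a $k$-vector $\xi$, define $\xi\cdot D$ by $\xi\wedge\vec D=(\xi\cdot D)\,e_1\wedge\dots\wedge e_n$. For $\s\in L^1$, for a rectifiable chain $T=(m,\xi,\Sigma)$ and for almost every $z\in\R^n$, set
\[
\fx\s D(z)=\int_D\s(z+y)\cdot D\;d\Hs^d(y),\qquad
\fx TD(z)=\sum_{x\in\Sigma\cap(D+z)}m(x)\operatorname{sign}(\xi(x)\cdot D).
\]
We extend these fluxes additively to integer polyhedral chains $D$, and use the same notation for other pairs of complementary dimensions. If $\s$ is an $L^1$ field or a rectifiable current of finite mass, the area formula shows that $\fx\s D$ is the density of the measure
\begin{equation}\label{conv}
\varphi\longmapsto\int\!\!\int_D\varphi(x-y)\,d\Hs^d(y)\,d(\s\cdot D)(x).
\end{equation}
In particular $\fx{\s*\rho_\eps}D\to\fx\s D$ in $L^1$. Stokes' formula reads $\fx{\de A}D=\pm\fx A{\de D}$. Together with the area formula it gives, for rectifiable chains,
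\begin{equation}\label{fluxflat}
\int h(\fx TD)\,dz\le\M(D)\,\M_h(T),\qquad \int h(\fx TD)\,dz\le\big(\M(D)+\M(\de D)\big)\Fl_h(T).
\end{equation}
(The second estimate is immediate for polyhedral chains. It extends to Lipschitz chains by homotopy, and then to their limits in mass.) Sweeping $D$ along a vector $v$ gives
\begin{equation}\label{prism}
(D+v)-D=\de A+D',\qquad \M(D')\le|v|\,\M(\de D),
\end{equation}
with integer polyhedral chains $A$ and $D'$.

Fix a countable dense set of $d$-planes through the origin that contains the coordinate planes. In each of them take a unit cube centred at $0$, with edges parallel to the axes in the case of a coordinate plane. Let $\Q$ consist of these cubes and their dilates by $2^{-i}$, $i\in\N$. \emph{Convergence in flux} means that $\fx{\s_j}D\to\fx TD$ in measure for each $D\in\Q$. It is metrizable.

\begin{lemma}\label{l:weak}
Let $\s_j$ satisfy~\eqref{constraint} with $\eps=\eps_j$, and let $\s_j\ws\s$. Then $\fx{\s_j}D$ converges in $L^1$ to a density of the measure~\eqref{conv}.
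\end{lemma}
\begin{proof}
The $\tau_j=\s_j-\s_0*\rho_{\eps_j}$ are cycles of bounded mass. By~\eqref{prism}, $\fx{\tau_j}D$ is bounded in $BV$, hence compact in $L^1$. The limit is identified by~\eqref{conv}.
\end{proof}

\begin{lemma}\label{l:mass}
Let $T=(m,\xi,\Sigma)$ be a rectifiable chain, let $\nu$ be a finite measure, and let $f=h$ or $f=|\cdot|$. Assume that for all $D\in\Q$ and all open sets $U$,
\[
\int_Uf(\fx TD)\,dz\le\int_D\nu(\ov U+y)\,d\Hs^d(y).
\]
Then $f(m)\Hs^k\restr\Sigma\le\nu$. In particular, a rectifiable chain is determined by its fluxes through $\Q$.
\end{lemma}
\begin{proof}
Let $D_r\in\Q$ be the cubes of side $r$ in a given plane, and choose coordinates $(z',z'')\in\R^k\times\R^d$ in which this plane is $\{z'=0\}$. For almost every $z'$, the slice of $T$ over $z'$ consists of points $(z',b_i)$ with signed multiplicities $m_i$, and $\sum h(m_i)<\infty$. Hence $\sum|m_i|<\infty$. For $z''\in b_i-D_r$ the flux $\fx T{D_r}(z',z'')$ therefore tends to $m_i$ uniformly as $r\to0$. Any finite number of the cubes $b_i-D_r$ are eventually disjoint, and $f$ is lower semicontinuous. So
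\[
\liminf_{r\to0}\,r^{-d}\int_{\{z'':\,(z',z'')\in U\}}f(\fx T{D_r})\,dz''\ \ge\sum_{(z',b_i)\in U}f(m_i).
\]
Fatou's lemma and the area formula give $\int_{\Sigma\cap U}f(m)|\xi\cdot D_1|\,d\Hs^k\le\nu(\ov U)$ for all open $U$. Thus $f(m)|\xi\cdot D_1|\Hs^k\restr\Sigma\le\nu$. The supremum of $|\xi\cdot D_1|$ over our countable set of planes is $1$.
\end{proof}

\subsection{Deformation and polyhedral approximation}

For a face $F$ of the grid $r\Z^n$, let $F^*$ be the dual face, oriented so that the intersection number of $F$ with $F^*$ is $1$. For a $j$-chain $Q$ put
\[
\Pi_{r,z}Q=\sum_F\fx Q{F^*}(z)\,\cur{F+z},
\]
where $F$ runs over the $j$-faces. We need the following form of the deformation theorem. The coefficients are in $(\R,h)$ or in $\Z$, and mass means the corresponding mass.

\begin{theorem}[White~\cite{W1}]\label{th:def}
Let $Q$ be polyhedral. For almost every $z$, we have $\de\Pi_{r,z}Q=\Pi_{r,z}\de Q$ and $Q=\Pi_{r,z}Q+\de H+H'$, with $H,H'$ polyhedral and supported within distance $Cr$ of $\supp Q$. On average over $z\in[0,r]^n$, the mass of $H$ is at most $Cr$ times that of $Q$, and the mass of $H'$ is at most $Cr$ times that of $\de Q$. Here $C=C(n)$.
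\end{theorem}

We recall a construction that yields this form. Take $r=1$, $z=0$ and $Q$ in general position. Cut $Q$ along the hyperplanes $\{x_i\in\Z+\frac12\}$, and let $H_iQ$ be the chain swept out when each piece is projected on the nearest hyperplane $\{x_i\in\Z\}$. The chain $R_iQ=Q+\de H_iQ+H_i\de Q$ consists of the projected pieces and of prisms of height one over the cuts. So $H_i$ multiplies the mass by at most $\frac12$, and $R_i$ by at most $2$ on average over translations along $e_i$. The operator $R_i$ commutes with $\de$, and $R_n\cdots R_1Q$ is a combination of faces. Intersection numbers with the $F^*$ are unchanged, since no point is moved into a lower dimensional face of the dual grid.

\begin{lemma}\label{l:collar}
There is $C$ with the following property. For each $\delta>0$ there is a Lipschitz $k$-chain $S$, supported within distance $\delta$ of $\supp\de\s_0$, such that $\de\s_0-\de S$ is polyhedral, $\M(S)+\M_h(S)\le\delta$, and
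\[
\M(S\restr B_r(x))\le Cr^k\ \text{ for all }x,r,\qquad |\{\dist(\cdot,\supp S)<r\}|\le\delta r^d\ \text{ for small }r .
\]
\end{lemma}
\begin{proof}
If $\de\s_0$ is polyhedral, take $S=0$. Otherwise it suffices to treat one smooth closed submanifold $Y$. Let $f:\mathcal T\to Y$ be a smooth triangulation, and let $f_i$ be piecewise affine maps converging to $f$ in the piecewise $C^1$ sense~\cite{Munkres}. If $\pi$ is the nearest point projection on $Y$, the maps $\pi\circ f_i$ are, for large $i$, uniformly bi-Lipschitz and homotopic to $f$ in $Y$. Let $S$ be the affine homotopy from $f_i$ to $\pi\circ f_i$. It is the image of $[0,\delta_i]\times\mathcal T$ under a uniformly Lipschitz map, with $\delta_i\to0$. This gives the bounds involving $\delta$. The segments of $S$ lie in fibres of $\pi$, so those meeting $B_r(x)$ are indexed by a subset of $\mathcal T$ of diameter at most $Cr$. Each meets the ball in a length at most $2r$, which gives the remaining bound.
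\end{proof}

\begin{lemma}\label{l:dense}
Let $T\in X$ and let $S_i$ be given by Lemma~\ref{l:collar} with $\delta=1/i$. For large $i$ there are polyhedral chains $P_i$ supported in $\Om$ with
\[
\de(P_i+S_i)=\de\s_0,\qquad\limsup\M_h(P_i)\le\M_h(T),\qquad\Fl_h(P_i+S_i-T)\to0.
\]
For $T\in X_c$ the same holds, with the last condition replaced by $P_i+S_i\ws T$.
\end{lemma}
\begin{proof}
Put $T'=T-S_i$; its boundary is polyhedral. Let $q$ be the nearest point projection on a convex polytope in $\Om$ that contains $\supp\de T'$, chosen so that $|q(x)-x|\le1/i$ on $\ov\Om$. The map $q$ is piecewise affine and $1$-Lipschitz, and $\Fl_h(q_\#T'-T')\le C\M_h(T')/i$ by the homotopy formula.

By the definition of mass, there are polyhedral $P$ with $\Fl_h(P-T')$ arbitrarily small and $\M_h(P)\le\M_h(T')+1/i$. Then $\de P-\de T'=R+\de A$ with $R,A$ polyhedral of arbitrarily small $h$-mass. Let $R'$ be a cone over $q_\#R$ with vertex in the polytope. Then $P_i=q_\#P-q_\#A-R'$ is suitable.

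For $T\in X_c$ we use~\cite[Corollary~1.2]{CFM2}: a rectifiable current $T'$ with polyhedral boundary and $\M(T')+\M_h(T')<\infty$ can be written $T'=P+\de V$, with $P$ polyhedral, $\M_h(P)<\M_h(T')+1/i$, $\M(P)<\M(T')+1/i$ and $\M(V)<1/i$. We take $P_i=q_\#P$.
\end{proof}

\subsection{Reduced problem results in dimension $n-k$}

For $V\subset\R^d$ open, let $E_\eps(\vartheta,u;V)$ be the integral over $V$ of the integrand of~\eqref{A} or~\eqref{B}, with a scalar $\vartheta\in L^1(V)$ in place of $\s$. The function $u\in W^{1,p}(V)$ obeys the pointwise bounds of the model, but no boundary condition. Put $\lambda_\eps=1-\eta$ in model~\eqref{A} and $\lambda_\eps=1$ in model~\eqref{B}.

\begin{proposition}\label{p:cost}
If $a>0$ or $\kappa>0$, then~\eqref{hA} defines a cost. It is unbounded if $a>0$, and equals $\kappa\mathbf 1_{m\ne0}$ if $a=0$.
\end{proposition}

\begin{proposition}\label{p:low}
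Let $D\subset\R^d$ be a cell, $V\supset D$ a bounded open set, and $\ell\ge1$. Then, as $\eps\downarrow0$ and uniformly in $(\vartheta,u)$,
\[
g_\ell\Big(\int_D\vartheta\Big)\le E_\eps(\vartheta,u;V)+o(1).
\]
\end{proposition}

\begin{proposition}\label{p:up}
For $m,\delta>0$ there are $s>0$, $v\in C_c^\infty(\R^d,[0,s])$ and a nonnegative $\vartheta\in C_c^\infty(\R^d)$ such that $\int\vartheta=m$, $v=s$ on $\supp\vartheta$, and
\[
\limsup_{\eps\downarrow0}E_\eps\big(\eps^{-d}\vartheta(\cdot/\eps),\,1-\lambda_\eps v(\cdot/\eps);\R^d\big)\le h(m)+\delta .
\]
In model~\eqref{A} we have $s=1$, and in model~\eqref{B} we have $w(s)<\infty$.
\end{proposition}

\section{Limits without a mass bound}\label{s:lim}

\subsection{Generalized limits}

Fix a free ultrafilter $\U$ on $\N$, and let $\mathcal B\subset\R^\N$ be the space of sequences with a finite $\U$-limit. An \emph{extension} is a linear form $\Lambda$ on $\R^\N$ that equals $\lim_\U$ on $\mathcal B$. Extensions exist and form an affine space. For $\ell\ge0$ and every real sequence $(m_j)$,
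\begin{equation}\label{key}
g_\ell\big(\Lambda((m_j)_j)\big)\le\lim_\U g_\ell(m_j).
\end{equation}
Indeed, there is equality on $\mathcal B$, and outside $\mathcal B$ the right-hand side is $\sup g_\ell$.

For a sequence $\phi=(\phi_j)$ of measurable functions on $\R^n$, put $N(\phi)=\limsup_j\int g_0(\phi_j)$. We call $\phi$ \emph{simple} if $\phi_j=\sum_{i=1}^Im^i_j\mathbf 1_{E_i}$ with bounded Borel sets $E_1,\dots,E_I$ that do not depend on $j$. Let $\K$ be the closure of the simple sequences for the pseudodistance $N(\phi-\psi)$. It is a translation invariant vector space.

\begin{lemma}\label{l:gen}
\begin{enumerate}
\item[a)] Let the $\phi_j$ vanish outside a fixed bounded set. If they converge in measure, or if $N(\phi(\cdot+v)-\phi)\le C|v|$ for all $v$, then $\phi\in\K$.
\item[b)] Each extension $\Lambda$ induces a linear map $\LL_\Lambda$ from $\K$ to measurable functions. This map commutes with translations, depends affinely on $\Lambda$, and gives the limit of the sequences in a) that converge in measure. For Borel sets $U$ and $\ell\ge0$,
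\begin{equation}\label{Lineq}
\int_Ug_\ell(\LL_\Lambda\phi)\le\limsup_j\int_Ug_\ell(\phi_j).
\end{equation}
\item[c)] If $\LL_\Lambda\phi$ does not depend on $\Lambda$, then $\lim_\U\int g_0(\phi_j-\LL_\Lambda\phi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) In the first case, approximate the limit by simple functions. In the second, tile $\R^n$ by cubes $E$ of side $r$ and choose $z_{E,j}\in E$ with
\[
\int_Eg_0(\phi_j-\phi_j(z_{E,j}))\le r^{-n}\int_E\int_Eg_0(\phi_j(z)-\phi_j(z'))\,dz\,dz'.
\]
The sequence $\psi_j=\sum_E\phi_j(z_{E,j})\mathbf 1_E$ is simple, and
\[
\int g_0(\phi_j-\psi_j)\le r^{-n}\int_{[-r,r]^n}\int g_0(\phi_j(z+v)-\phi_j(z))\,dz\,dv.
\]
The inner integral is uniformly bounded, so Fatou's lemma gives $N(\phi-\psi)\le Cr$.

b) For simple $\phi$ set $\LL_\Lambda\phi(z)=\Lambda((\phi_j(z))_j)$. Finite sums commute with $\lim_\U$, so~\eqref{key} gives~\eqref{Lineq}. In particular $\int g_0(\LL_\Lambda\phi)\le N(\phi)$. The measurable functions with $\int g_0(\psi)<\infty$ form a complete space for the distance $\int g_0(\psi-\psi')$. Hence $\LL_\Lambda$ extends to $\K$ by continuity. All the stated properties pass to the limit; for~\eqref{Lineq} we use that $g_\ell$ is subadditive and $g_\ell\le Cg_0$.

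c) For simple $\psi$, let $[\psi](z)$ be the class of $(\psi_j(z))_j$ in $\R^\N/\mathcal B$. Where $[\psi]\ne[\psi']$ we have $\lim_\U g_0(\psi_j-\psi'_j)=1$. Thus $|\{[\psi]\ne[\psi']\}|\le N(\psi-\psi')$. Choose simple $\psi^i$ with $N(\phi-\psi^i)\le2^{-i}$. Then for almost every $z$ the sequence $[\psi^i](z)$ is eventually equal to some $\Psi(z)$. The function $\Psi$ takes countably many values, and $|\{[\psi^i]\ne\Psi\}|\to0$.

If $\lambda$ is a linear form on $\R^\N/\mathcal B$, then $\Lambda+\lambda$ is an extension and $\LL_{\Lambda+\lambda}\phi=\LL_\Lambda\phi+\lambda\circ\Psi$. A nonzero value of $\Psi$ taken on a set of positive measure would be detected by some $\lambda$. So $\Psi=0$ almost everywhere, and
\[
\lim_\U\int g_0(\psi^i_j-\LL_\Lambda\psi^i)\le|\{[\psi^i]\ne0\}|\longrightarrow0\qquad\text{as }i\to\infty.
\]
The triangle inequality concludes the proof.
\end{proof}

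\subsection{From fluxes to chains}

\begin{lemma}\label{l:rep}
Let $\Phi$ be an additive map from integer polyhedral $d$-chains to measurable functions on $\R^n$, defined up to null sets. Assume that
\[
\Phi(D+v)=\Phi(D)(\cdot+v),\qquad\Phi(\de A)=0,\qquad\int h(\Phi(D))\le M\,\M(D),
\]
and that $\Phi(D)(z)=0$ when $\supp D+z$ misses a fixed compact set. Then there is a rectifiable $k$-cycle $Z$ such that $\fx ZD=\Phi(D)$ for all $D\in\Q$.
\end{lemma}
\begin{proof}
\textit{Step 1. (Cubical cycles.)} For $s\in(0,1)$ and almost every $y\in\R^n$, put
\[
Q_{s,y}=\sum_F\Phi(F^*)(y)\,\cur{F+y},
\]
where $F$ runs over the $k$-faces of $s\Z^n$. The sum is finite, supported in a fixed compact set, and $s\Z^n$-periodic in $y$. The coefficient of a $(k-1)$-face $E+y$ in its boundary is $\pm\Phi(\de E^*)(y)=0$. The faces $F^*$ are translates of $\binom nk$ cubes $D_I$ of side $s$, so
\begin{equation}\label{Qmass}
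s^{-n}\int_{[0,s]^n}\M_h(Q_{s,y})\,dy=s^{-d}\sum_I\int h(\Phi(D_I))\le\binom nkM.
\end{equation}

\textit{Step 2. (Their fluxes.)} Fix $D$. Apply Theorem~\ref{th:def} with integer coefficients to $D$ and the translates of the dual grid. For almost every $v$ we get
\[
D+v=D_v+\de H_v+H'_v,\qquad D_v=\sum_F\fx{\cur F}D(v)\,F^*,
\]
and the average of $\M(H'_v)$ over $v\in[0,s]^n$ is at most $Cs\,\M(\de D)$. For almost every $y$,
\[
\fx{Q_{s,y}}D(y+v)=\Phi(D_v)(y)=\Phi(D)(y+v)-\Phi(H'_v)(y).
\]
The function $J(y,z)=h\big(\fx{Q_{s,y}}D(z)-\Phi(D)(z)\big)$ is periodic in $y$. Hence
\begin{equation}\label{Qflux}
s^{-n}\int_{[0,s]^n}\int_{\R^n}J(y,z)\,dz\,dy=s^{-n}\int_{[0,s]^n}\int_{\R^n}J(y,y+v)\,dy\,dv\le CsM\,\M(\de D).
\end{equation}

\textit{Step 3. (Conclusion.)} By~\eqref{Qmass}, \eqref{Qflux} and Markov's inequality, there are $s_i\to0$ and $y_i$ such that $Q_i=Q_{s_i,y_i}$ satisfies
\[
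\M_h(Q_i)\le CM,\qquad\int h\big(\fx{Q_i}D-\Phi(D)\big)\to0\quad\text{for every }D\in\Q.
\]
Let $r$ be dyadic, and let now $D_I\in\Q$ be the coordinate cubes of side $r$. Theorem~\ref{th:def}, averaged over $z$, gives
\[
\Fl_h(Q_i-Q_l)\le CrM+r^{-d}\sum_I\int h\big(\fx{Q_i-Q_l}{D_I}\big).
\]
Letting $i,l\to\infty$ and then $r\to0$, we see that $(Q_i)$ is a Cauchy sequence. Its limit $Z$ is a cycle of finite mass, hence rectifiable by Theorem~\ref{th:white}. Its fluxes are the $\Phi(D)$ by~\eqref{fluxflat}.
\end{proof}

\begin{proposition}\label{p:abstract}
Let $\s_j\in L^1$ be supported in a fixed compact set and satisfy~\eqref{constraint} with $\eps=\eps_j$. Let $\mu$ be a finite measure such that, for all cells $D$, all open sets $U$ and all $\ell\ge1$,
\begin{equation}\label{star}
\limsup_j\int_Ug_\ell(\fx{\s_j}D)\,dz\le\int_D\mu(\ov U+y)\,d\Hs^d(y).
\end{equation}
Then there is a rectifiable chain $T$ with $\de T=\de\s_0$ and $\|T\|\le\mu$, such that:
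\begin{enumerate}
\item[a)] if $D\in\Q$ and $\fx{\s_j}D$ converges in measure, then its limit is $\fx TD$;
\item[b)] either a subsequence of $(\s_j)$ converges to $T$ in flux, or there is a rectifiable cycle $Z\ne0$ with $\|T+tZ\|\le\mu$ for all $t\in\R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\tau_j=\s_j-\s_0*\rho_{\eps_j}$ and $M=\mu(\R^n)+\M_h(\s_0)$. Split an integer chain $D$ into nonoverlapping cells. By subadditivity, \eqref{star} and~\eqref{fluxflat},
\[
\limsup_j\int g_\ell(\fx{\tau_j}D)\le M\,\M(D).
\]
The $\tau_j$ are cycles, so their fluxes through boundaries vanish. By~\eqref{prism} and Lemma~\ref{l:gen}\,a), the sequence $(\fx{\tau_j}D)_j$ belongs to $\K$.

Fix an extension $\Lambda$ and put $\Phi(D)=\LL_\Lambda(\fx{\tau_j}D)_j$. By Lemma~\ref{l:gen}\,b), letting $\ell\to\infty$ in~\eqref{Lineq}, $\Phi$ satisfies the assumptions of Lemma~\ref{l:rep}. Adding $\s_0$ to the resulting cycle, we obtain a rectifiable chain $T_\Lambda$ with
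\[
\de T_\Lambda=\de\s_0,\qquad\fx{T_\Lambda}D=\LL_\Lambda(\fx{\s_j}D)_j\quad\text{for }D\in\Q.
\]
Now~\eqref{Lineq}, \eqref{star} and Lemma~\ref{l:mass} give $\|T_\Lambda\|\le\mu$. We take $T=T_\Lambda$, so that a) holds.

If $T_\Lambda$ does not depend on $\Lambda$, then by Lemma~\ref{l:gen}\,c) the fluxes through each $D\in\Q$ converge along $\U$. Since $\Q$ is countable, they converge along a subsequence. Otherwise $Z=T_{\Lambda'}-T_\Lambda\ne0$ for some $\Lambda'$. The chains $T+tZ$ and $T_{(1-t)\Lambda+t\Lambda'}$ have the same fluxes, so they coincide, and $\|T+tZ\|\le\mu$.
\end{proof}

\section{The $k$-dimensional problem}\label{s:proofs}

\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
We have $\int(1-u_j)^2\le F_0\eps_j^d$, and we may assume that $\mu_j\ws\mu$.

\textit{Step 1. (The flux bound.)} Let $D$ be a cell and $V$ a bounded neighbourhood of $D$ in its plane. Let $e_j$ be the density of $\mu_j$. For almost every $z$, the restriction of $u_j$ to $V+z$ is in $W^{1,p}$. Since $|\s_j\cdot D|\le|\s_j|$, Proposition~\ref{p:low} gives, uniformly in $z$,
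\[
g_\ell(\fx{\s_j}D(z))\le\int_Ve_j(z+y)\,d\Hs^d(y)+o(1).
\]
The left-hand side vanishes outside a fixed bounded set. Integrating over the part of $U$ in this set and using Fatou's lemma, we get
\[
\limsup_j\int_Ug_\ell(\fx{\s_j}D)\le\limsup_j\int_V\mu_j(U+y)\,d\Hs^d(y)\le\int_V\mu(\ov U+y)\,d\Hs^d(y).
\]
Letting $V$ decrease to $D$ proves~\eqref{star}. Proposition~\ref{p:abstract} now provides $T$ with $\|T\|\le\mu$. As $\mu$ is supported in $\ov\Om$, we have $T\in X$.

\textit{Step 2. (Convergence.)} We must rule out a cycle $Z\ne0$ with $\|T+tZ\|\le\mu$ for all $t$. Let $m$ and $\zeta$ be the multiplicities of $T$ and $Z$ on a common oriented rectifiable set.

If $h$ is unbounded, Fatou's lemma gives $\int h(m+t\zeta)\,d\Hs^k\to\infty$ as $t\to\infty$, a contradiction.

Assume next that $\mu(\R^n)\le\inf_X\M_h$. Each $T+tZ$ belongs to $X$, so $\|T+tZ\|=\mu$. Thus, for each $t$,
\begin{equation}\label{rigid}
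h(m+t\zeta)=h(m)\qquad\Hs^k\text{-almost everywhere}.
\end{equation}
Take a point with $\zeta\ne0$ at which this holds for all rational $t$. There $m+t\zeta$ ranges over a dense subset of $\R$, so $h$ is constant on $(0,\infty)$. In that case $m$ and $\zeta$ take countably many values. Hence, for some $t$, we have $m+t\zeta=0\ne\zeta$ on a set of positive measure. On this set $h(m+t\zeta)=0<h(m+(t+1)\zeta)$, which contradicts~\eqref{rigid}.
\end{proof}

\subsection{$\Gamma$-liminf inequality}

\begin{proof}[Proof of Theorem~\ref{th:inf}]
Pass to a subsequence along which the energy tends to $F_0$ and $\mu_j\ws\mu$. Let $T'=(m,\xi,\Sigma)$ be the chain constructed above, so that $\M_h(T')\le F_0$. If $\s_j\to T$ in flux, then $T=T'$ by Proposition~\ref{p:abstract}\,a) and Lemma~\ref{l:mass}.

Suppose that $\s_j\ws\s$. We may assume that $|\s_j|\ws\nu$. By Lemma~\ref{l:weak} and Proposition~\ref{p:abstract}\,a), $\fx{\s_j}D\to\fx{T'}D$ in $L^1$ for $D\in\Q$. Therefore $\int_U|\fx{T'}D|\le\int_D\nu(\ov U+y)\,d\Hs^d(y)$, and Lemma~\ref{l:mass} with $f=|\cdot|$ shows that $m$ is integrable. So $(m,\xi,\Sigma)$ defines a current of finite mass, for which the measures~\eqref{conv} are the same as for $\s$. Dividing by $\Hs^d(D)$ and shrinking the coordinate cubes $D$, we find that this current is $\s$. The support and boundary conditions pass to the weak limit. Hence $\s\in X_c$ and $\M_h(\s)\le F_0$.
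\end{proof}

\subsection{$\Gamma$-limsup inequality}

\begin{proof}[Proof of Theorem~\ref{th:sup}]
Fix $s_*>0$, with $s_*=1$ in model~\eqref{A} and $w(s_*)<\infty$ in model~\eqref{B}. In Steps 1 and 2, $\F_\eps$ denotes the integral, regardless of~\eqref{constraint}.

\textit{Step 1. (A polyhedral chain.)} Let $P=\sum_im_i\cur{\Delta_i}$, where $m_i>0$ and the $\Delta_i$ are $k$-simplices of a finite simplicial complex in $\Om$. Let $Y$ be its $(k-1)$-skeleton, and $Y_r$ the $r$-neighbourhood of $Y$. Let $(\vartheta_i,v_i)$ be given by Proposition~\ref{p:up} for $m_i$ and $\delta$. In coordinates $(x',x'')$ tangent and normal to $\Delta_i$, define
\[
\rho^i(x)=\rho'(x')\,\vartheta_i(x'')/m_i,
\]
where $\rho'$ is a nonnegative mollifier on $\R^k$. Since $\int\rho^i=\int\rho$, there is $W^i\in C_c^\infty(\R^n,\R^n)$ with $\operatorname{div}W^i=\rho^i-\rho$. Put $\rho^i_\eps=\eps^{-n}\rho^i(\cdot/\eps)$, $W^i_\eps=\eps^{1-n}W^i(\cdot/\eps)$, and
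\[
\s_\eps=\sum_im_i\Big(\cur{\Delta_i}*\rho^i_\eps+\sum_{l=1}^ne_l\wedge\big(\de\cur{\Delta_i}*W^i_{\eps,l}\big)\Big).
\]
For a smooth cycle $f$ we have $\de(e_l\wedge f)=-\partial f/\partial x_l$. So the inner sum has boundary $\de\cur{\Delta_i}*(\rho_\eps-\rho^i_\eps)$, and
\[
\de\s_\eps=(\de P)*\rho_\eps,\qquad|\s_\eps|\le C\eps^{-d},\qquad\s_\eps\ws P,\qquad\M(\s_\eps)\le\M(P)+O(\eps).
\]
Choose $R$ large. Outside $Y_{R\eps}$ the inner sums vanish. There the tubes around the $\Delta_i$ that carry $\cur{\Delta_i}*\rho^i_\eps$ and $v_i(x''/\eps)$ are disjoint, and in the $i$-th tube $\s_\eps=\eps^{-d}\vartheta_i(x''/\eps)\vec\Delta_i$. Set $u_\eps=1-\lambda_\eps v_\eps$, where $v_\eps$ is the maximum of the functions
\[
s_*\min\big\{1,(R+1-\dist(x,Y)/\eps)_+\big\}\qquad\text{and}\qquad v_i(x''/\eps)\,\big(1-\dist(x',\Delta_i)/\eps\big)_+ .
\]
On the support of $\s_\eps$ we have $u_\eps=\eta$ in model~\eqref{A}, and $w(1-u_\eps)\le C$ in model~\eqref{B}. Hence the energy density is $O(\eps^{-d})$ everywhere. As $|Y_{(R+1)\eps}|=O(\eps^{d+1})$, this set contributes $O(\eps)$. Outside it we use Fubini's theorem in each tube and obtain
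\[
\limsup_{\eps\downarrow0}\F_\eps(\s_\eps,u_\eps)\le\sum_i(h(m_i)+\delta)\,\Hs^k(\Delta_i).
\]
Since $\delta$ can be chosen after $P$, the right-hand side is as close to $\M_h(P)$ as we wish.

\textit{Step 2. (The collar.)} Let $S$ be given by Lemma~\ref{l:collar} for some small $\delta>0$. Put
\[
\s'_\eps=S*\rho_\eps,\qquad u'_\eps=1-\lambda_\eps s_*\min\big\{1,(2-\dist(x,\supp S)/\eps)_+\big\}.
\]
Then $|\s'_\eps|\le C\eps^{-d}$ and $\F_\eps(\s'_\eps,u'_\eps)\le C\delta$ for small $\eps$, with $C$ independent of $\delta$. In both models the weight in the third term is nondecreasing in $u$. Therefore, for $t>0$,
\[
\F_\eps(\s_\eps+\s'_\eps,\min\{u_\eps,u'_\eps\})\le(1+t)\F_\eps(\s_\eps,u_\eps)+(1+1/t)\F_\eps(\s'_\eps,u'_\eps).
\]
We take $t=\sqrt\delta$.

\textit{Step 3. (Conclusion.)} Apply Steps 1 and 2 to the chains $P_i$, $S_i$ of Lemma~\ref{l:dense}. The resulting pairs are admissible for small $\eps$, and their limit energy is at most $\M_h(T)+o(1)$ as $i\to\infty$. The fields converge to $P_i+S_i$ weakly, and in flux by Lemma~\ref{l:weak}. For $T\in X$, we have $P_i+S_i\to T$ in flux by~\eqref{fluxflat}. For $T\in X_c$, we have $P_i+S_i\ws T$ and all masses stay bounded. In both cases the convergence is metrizable and a diagonal argument applies.
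\end{proof}

\subsection{Convergence of minimizers and the Plateau problem}

\begin{proof}[Proof of Theorem~\ref{th:min}]
By Theorem~\ref{th:sup}, $\limsup\inf\F_\eps$ is at most $\inf_X\M_h$ and at most $\inf_{X_c}\M_h$. Theorem~\ref{th:comp}, applied to an almost minimizing sequence, gives $T\in X$ with
\[
\M_h(T)\le\mu(\R^n)\le\inf_X\M_h.
\]
Hence $T$ is a minimizer, $\mu=\|T\|$, and $\s_j\to T$ in flux along a subsequence. As the sequence $\eps_j$ is arbitrary, $\inf\F_\eps\to\min_X\M_h$. Finally, $\inf_{X_c}\M_h\le\min_X\M_h$ because the chains $P_i+S_i$ of Lemma~\ref{l:dense} belong to $X_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plateau}]
Here $h=\kappa\mathbf 1_{m\ne0}$.

\textit{Step 1. (Spanning sets carry chains.)} Let $K$ span $\de\s_0$ with $\Hs^k(K)<\infty$. Projecting on $\ov\Om$, we may assume $K\subset\ov\Om$. Let $A_j$ be a Lipschitz chain with boundary $\de\s_0$ in the $1/j$-neighbourhood of $K$, and put $\tilde\s_j=A_j*\rho_{1/j}$. If $D+z$ misses $K$, then $\fx{\tilde\s_j}D(z)=0$ for large $j$. Hence
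\[
\limsup_j\int_Ug_\ell(\fx{\tilde\s_j}D)\le\kappa\,|U\cap(K-D)|\le\kappa\int_D\Hs^k(K\cap(U+y))\,d\Hs^d(y).
\]
To see the last inequality, take coordinates in which $D\subset\{0\}\times\R^d$. For fixed $z''$, the section of $U\cap(K-D)$ is the projection on $\R^k$ of $\{x\in K:x''-z''\in D,\ (x',z'')\in U\}$. Projections do not increase $\Hs^k$, and it remains to integrate in $z''$. Proposition~\ref{p:abstract} with $\mu=\kappa\Hs^k\restr K$ now gives $\min_X\M_h\le\kappa\Hs^k(K)$.

\textit{Step 2. (The support of a minimizer.)} Let $T=(m,\xi,\Sigma)$ be a minimizer, with $m\ne0$ on $\Sigma$, and let $K=\supp T$. For $x\in K$ and $r<\dist(x,\supp\de\s_0)$, put $f(r)=\|T\|(\ov B_r(x))$. For almost every $r$, the chain $\de(T\restr\ov B_r(x))$ has mass at most $f'(r)$. Replacing $T\restr\ov B_r(x)$ by the cone over its boundary gives $f(r)\le rf'(r)/k$. So $r^{-k}f(r)$ is nondecreasing.

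At $\|T\|$-almost every point the density of $\|T\|$ is $\kappa$, and there $f(r)\ge\kappa\omega_kr^k$. These points are dense in $K$, so the inequality holds at every $x\in K\setminus\supp\de\s_0$. The density of $\Hs^k\restr\Sigma$ vanishes $\Hs^k$-almost everywhere outside $\Sigma$. Therefore $\|T\|=\kappa\Hs^k\restr K$.

Next, $K$ spans $\de\s_0$. Take $S$ from Lemma~\ref{l:collar} and put $T'=T-S$. By Theorem~\ref{th:def} and~\eqref{fluxflat}, for almost every $z$ we have $\de\Pi_{r,z}T'=\Pi_{r,z}\de T'$ and $\de T'=\Pi_{r,z}\de T'+\de H$, with $H$ polyhedral. The Lipschitz chain $S+\Pi_{r,z}T'+H$ has boundary $\de\s_0$ and lies within distance $\delta+Cr$ of $K$. With Step 1 and Theorem~\ref{th:min}, this proves that $K$ is a minimizer and identifies $\lim\inf\F_\eps$.

\textit{Step 3. (The phase field.)} Along any subsequence we may extract and write $\kappa\Hs^k\restr K=\mu'+\mu''$, where $\mu'$ is the limit of the first two terms of the energy density and $\mu''$ is the limit of the third. For $t>0$, the pairs $(t\s_j,u_j)$ are admissible for the datum $t\s_0$, and $t\s_j\to tT$ in flux. The proof of Theorem~\ref{th:inf} gives
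\[
\kappa\Hs^k\restr K=\|tT\|\le\mu'+t^2\mu''.
\]
Letting $t\to0$, we obtain $\mu'=\kappa\Hs^k\restr K$.
\end{proof}

\section{Discussion of the results}\label{s:disc}

The range of parameters in model~\eqref{A} cannot be enlarged. If $a=\kappa=0$, Steps 1 and 2 of the proof of Theorem~\ref{th:sup} apply with $h\equiv0$ and show that $\inf\F_\eps\to0$. So, apart from $p=d=1$, the condition $p>d$ is necessary for the Plateau limit. For $a>0$ it is not needed. For instance, $p=2$ and $d=3$ give $c(r)=\frac43\pi r^3+4\pi r(1+r)$, and $h(m)$ is of order $\sqrt m$ for small $m$.

When $a>0$, the mass bound of~\cite{CFM} holds for every $p$. Indeed, $\sqrt{\eta/\eps^{d+1}}\,|\s|\le u|\s|^2/\eps+(1-u)^2/\eps^d$ on $\{u\le\frac12\}$, and the Cauchy--Schwarz inequality handles $\{u>\frac12\}$. The convergence in Theorems~\ref{th:comp} and~\ref{th:min} is then also weak-$*$. When $h$ is bounded, the minimality assumption in the last part of Theorem~\ref{th:comp} cannot be dropped: for a polyhedral cycle $Z\ne0$ the chains $\s_0+jZ$ have bounded $h$-mass and diverging fluxes.

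Two questions are not settled here. We do not prove that the size minimizer $T$ has finite mass; this is the real-coefficient form of the existence problem for size minimizing currents, see~\cite{DH1,FFL}. We also do not treat costs with a finite slope at the origin, for which limits may have a diffuse part.

\appendix
\section{Reduced problem in dimension $n-k$}\label{s:app}

For $s>0$, define $c_s(r)$ like $c(r)$, with $v$ taking values in $[0,s]$ and $v=s$ on $B_r$. Dividing $v$ by $s$, and for the second relation also dilating by the factor $s^{(p-2)/p}$, we get
\begin{equation}\label{scal}
c_s(r)\ge s^{\max\{p,2\}}c(r)\quad\text{for }s\le1,\qquad c_s(r)=s^\gamma c\big(s^{(2-p)/p}r\big).
\end{equation}
In model~\eqref{B}, the function $w$ is nonincreasing and
\begin{equation}\label{legendre}
h(m)=\min_{s>0}\{\kappa s^\gamma+w(s)m\}\qquad\text{for }m>0.
\end{equation}
Indeed, the inequality $\le$ is the definition of $w$. Conversely, let $m'\mapsto b+\lambda m'$ be a supporting line of $h$ at $m$. Then $\lambda\ge0$, and $b>0$ because the slope of $h$ at $0$ is infinite. If $\kappa s^\gamma=b$, then $w(s)\le\lambda$, which gives equality.

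\subsection{Proof of Proposition~\ref{p:cost}}

The function $h$ is nondecreasing on $\R_+$. For $\lambda\ge1$, dilation gives $c(\lambda r)\le\lambda^dc(r)$, hence $h(\lambda^dm)\le\lambda^dh(m)$. So $h(m)/m$ is nonincreasing. If $a=0$, then $h=\kappa\mathbf 1_{m\ne0}$.

Let $a>0$. From $c(r)\ge\omega_dr^d$ we get $h(m)\ge2\sqrt a\,|m|$. By Young's inequality, $|\nabla v|^p+v^2\ge\beta^{-1}|\nabla(v^\beta)|$ with $\beta=3-2/p$. The coarea formula and the isoperimetric inequality then give $c(r)\ge d\omega_dr^{d-1}/\beta$. It follows that $h(m)\ge C^{-1}m^{2(d-1)/(2d-1)}$ for $m>0$, and this exponent is smaller than $1$.

The same estimate gives $\kappa>0$ when $d=1$. For $p>d$, $\kappa>0$ follows from Morrey's inequality. For $p\le d$ and $d\ge2$, points have zero $p$-capacity, so $\kappa=0$.\qed

\subsection{Proof of Proposition~\ref{p:low}}

As $g_\ell\le h$ is bounded, continuous and nondecreasing, it suffices to prove the following. If $\eps_j\to0$, $E_j=E_{\eps_j}(\vartheta_j,u_j;V)$ is bounded and $\liminf\int_D|\vartheta_j|>m>0$, then $\liminf E_j\ge h(m)$. Put $v_j=1-u_j$, and let $A_j$ be the sum of the first two terms of $E_j$.

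\textit{Step 1. (Cost of a level set.)} Fix $s>0$, and let $G_j=D\cap\{v_j>s\}$. We claim that if $|G_j|=\omega_d(\eps_jr_j)^d>0$, then
\begin{equation}\label{level}
A_j\ge c_s(r_j)-o(1).
\end{equation}
Take $\chi\in C_c^\infty(V,[0,1])$ with $\chi=1$ on $D$, and $t\in(0,1)$. Put
\[
\tilde v_j=\chi\min\{s,(v_j-ts)_+/(1-t)\}.
\]
Then $0\le\tilde v_j\le v_j$, and $\tilde v_j=s$ on $G_j$. Since $|\{v_j>ts\}|=O(\eps_j^d)$,
\[
\eps_j^{1-d/p}\|\nabla\tilde v_j\|_p\le(1-t)^{-1}\eps_j^{1-d/p}\|\nabla v_j\|_p+O(\eps_j).
\]
Rescale $\tilde v_j$ by $\eps_j$ and take its symmetric decreasing rearrangement. This function has compact support and equals $s$ on $B_{r_j}$. After a slight dilation and a mollification it competes for $c_s(r_j)$. By the P\'olya--Szeg\H o inequality, $c_s(r_j)\le(1-t)^{-p}A_j+o(1)$. As $t$ is arbitrary and $A_j$ is bounded, \eqref{level} follows.

\textit{Step 2. (Model~\eqref{A}.)} Let $s<1$ and $q=\max\{p,2\}$. On $D\setminus G_j$ we have $u_j\ge1-s$, so
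\[
\int_{D\setminus G_j}|\vartheta_j|\le\big(E_j\,\eps_j|D|/(1-s)\big)^{1/2}\longrightarrow0.
\]
Hence $\int_{G_j}|\vartheta_j|\ge m$ for large $j$, and in particular $|G_j|>0$. For large $j$ we also have $\eta/\eps_j^{d+1}\ge s^qa$. By~\eqref{level}, \eqref{scal} and the Cauchy--Schwarz inequality,
\[
E_j\ge s^qc(r_j)+\frac{\eta\,m^2}{\eps_j|G_j|}-o(1)\ge s^qh(m)-o(1).
\]
We conclude by letting $s\uparrow1$.

\textit{Step 3. (Model~\eqref{B}.)} Since $p>d$, $v_j$ is continuous. We may assume that $E_j$ converges and that $\max_Dv_j\to\bar s\in[0,\infty]$. For $0<s<\bar s$ and large $j$ we have $|G_j|>0$. So $\liminf A_j\ge\kappa\bar s^\gamma$ by~\eqref{level} and~\eqref{scal}, and $\bar s$ is finite. For $s>\bar s$, the third term of $E_j$ is eventually at least $\min\{w(s),\eps_j^{-1}\}m$. By~\eqref{legendre},
\[
\lim E_j\ge\kappa\bar s^\gamma+w(s)m\ge h(m)-\kappa(s^\gamma-\bar s^\gamma).
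\]
We conclude by letting $s\downarrow\bar s$.\qed

\subsection{Proof of Proposition~\ref{p:up}}

In model~\eqref{A}, choose $r$ almost optimal in~\eqref{hA} and $v$ almost optimal for $c(r)$. Choose a nonnegative $\vartheta\in C_c^\infty(B_r)$ with integral $m$ and with $\int\vartheta^2$ close to $m^2/(\omega_dr^d)$. The rescaled energy tends to $\int(|\nabla v|^p+v^2+a\vartheta^2)$, which is close to $h(m)$.

In model~\eqref{B}, take $s$ optimal in~\eqref{legendre}. By~\eqref{scal} there is $r$ with $c_s(r)$ close to $\kappa s^\gamma$. Take $v$ almost optimal for $c_s(r)$, and any nonnegative $\vartheta\in C_c^\infty(B_r)$ with integral $m$. The rescaled energy is at most $\int(|\nabla v|^p+v^2)+w(s)m$, which is close to $h(m)$.\qed

\end{document}
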